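\documentclass[11pt,envcountsect]{llncs}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ch}{conv}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\title{Local Search for Tverberg Partitions Takes Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Any $(r-1)(d+1)+1$ points in $\R^d$ can be split into $r$ parts whose convex hulls meet. The proof by Sarkaria and B\'ar\'any suggests an algorithm: start anywhere, and move one point at a time so that a certain distance goes down. Mulzer and Werner asked whether this pivoting procedure runs in polynomial time.

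We show that it does not, no matter how the pivots are chosen. For every $r \geq 3$ there are point sets on which the procedure needs $2^{\Omega(d)}$ steps. More generally, $2^{\Omega(d/k)}$ steps are needed even if each step may move \emph{any} $k$ points and the distance may rise to an exponential multiple of its initial value. The same bound follows for the colorful Carath\'eodory problem and for Roudneff's proof of Tverberg's theorem. Our point sets are small perturbations of a simplex with repeated vertices, and the perturbation encodes a binary counter.
\end{abstract}

\section{Introduction}

A median of a data set in $\R^d$ should be a point that no halfspace can cut off together with only a few data points. Testing this property is hard when $d$ is large, so one would like the median to come with a certificate. A \emph{Tverberg partition} is such a certificate. It splits the data into $r$ parts whose convex hulls share a point, and every halfspace containing that point meets all $r$ parts. The following quantity measures how far a partition is from having this property.

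\begin{defn}
Let $P \subset \R^d$ be finite, let $v_p = (p,1)$ for $p \in P$, and let $\pi\colon P \to \{1,\dots,r\}$ be a partition. For weights $\beta_p \geq 0$, set $c_j = \sum_{\pi(p)=j} \beta_p v_p$ and $\bar c = (c_1 + \dots + c_r)/r$. The \emph{residual} of $\beta$ and the \emph{gap} of $\pi$ are
\[
 \res(\pi,\beta) = \Bigl(\sum_{j=1}^r \|c_j - \bar c\|^2\Bigr)^{1/2},
 \qquad
 \gap(\pi) = \min_{\sum_p \beta_p = 1} \res(\pi,\beta).
\]
\end{defn}

The gap vanishes exactly for Tverberg partitions. If $|P| = (r-1)(d+1)+1$ and the gap is positive, then moving a single point to another part can always make it smaller. This proves Tverberg's theorem, and it gives an obvious algorithm.

For a long time, the fast algorithms had to settle for fewer parts than the theorem promises. For $n$ points, Miller and Sheehy~\cite{MS10} obtain $n/2(d+1)^2$ parts in time $n^{O(\log d)}$. Mulzer and Werner~\cite{MW13} obtain $n/4(d+1)^3$ parts in time $d^{O(\log d)}n$, and Har-Peled and Zhou~\cite{HZ21} give approximations in time polynomial in both $n$ and $d$. Mulzer and Werner close their paper by pointing to the pivoting procedure above as a candidate for an exact polynomial algorithm, and they single out its running time as a major open question.

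There were reasons to be hopeful. B\'ar\'any and Onn~\cite{BO97} had proved that pivoting is fast on inputs satisfying a roundness condition, and Deza et al.~\cite{DHST08} had studied several variants experimentally. Later, Meunier et al.~\cite{MMSS17} placed the problem in $\mathrm{PPAD}\cap\mathrm{PLS}$. Very recently, Hajiaghayi~\cite{H26} found optimal Tverberg partitions in expected polynomial time. His algorithm is a random walk that relies on approximating mixed volumes, and the exponent in its stated running time is in the thousands. One may thus wonder whether plain pivoting, with a good rule, does the same job deterministically.

In this paper, we show that no rule can achieve this. The obstacle lies in the gap function itself: from a suitable start, every route to a solution is exponentially long or passes through a partition with an exponentially larger gap. This answers the question of Mulzer and Werner. We do not settle whether some other deterministic algorithm runs in polynomial time.

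\subsection{Some Background from Convexity}

We recall the two classic results behind the procedure.

\begin{thm}[Tverberg~\cite{T66}]
Every set of $(r-1)(d+1)+1$ points in $\R^d$ has a partition into $r$ parts whose convex hulls have a common point.
\end{thm}

\begin{thm}[Colorful Carath\'eodory; B\'ar\'any~\cite{B82}]
If each of $C_1,\dots,C_{D+1} \subset \R^D$ has the origin in its convex hull, then there are points $x_i \in C_i$ with $0 \in \ch\{x_1,\dots,x_{D+1}\}$.
\end{thm}

We call $\ch\{x_1,\dots,x_{D+1}\}$ a \emph{colorful simplex}. If it misses the origin, then some $x_i$ is not needed to express its point nearest to the origin. Replacing this $x_i$ by a suitable point of $C_i$ brings the simplex closer. Repeating this step is \emph{B\'ar\'any's pivoting procedure}.

Sarkaria~\cite{S92} derived the first theorem from the second; we use the formulation of B\'ar\'any and Onn~\cite{BO97}. Let $u_j = e_j - \one/r \in \R^r$, where $\one$ is the all-ones vector, and give each point $p$ the color class $\{u_1\otimes v_p,\dots,u_r\otimes v_p\}$. These classes lie in a space of dimension $(r-1)(d+1)$, and each of them sums to zero. Colorful simplices correspond to partitions. The matrix $\sum_p \beta_p\, u_{\pi(p)}\otimes v_p$ has the rows $c_j - \bar c$. Hence, $\gap(\pi)$ is the distance from the origin to the colorful simplex of $\pi$.

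\subsection{Our Contribution}

A \emph{$k$-walk} is a sequence of partitions in which consecutive partitions differ on at most $k$ points. We construct the hard instances in Section~\ref{sec:construction} and analyze them in Section~\ref{sec:bound}.

\begin{thm}\label{thm:main}
Let $r \geq 3$, $k \geq 1$, $d > 12k$ and $N \geq 1$ be integers. There is a set $P \subset \Q^d$ of $n = (r-1)(d+1)+1$ points, with coordinates of $O(d(d+N+\log r))$ bits, and a partition $\pi_0$ of $P$ with the following property. Every $k$-walk from $\pi_0$ to a Tverberg partition has at least $2^{d/(2k)-11}$ steps, or it contains a partition $\pi$ with $\gap(\pi) \geq 2^N \gap(\pi_0)$.
\end{thm}

The property survives small perturbations of $P$, so it also holds in general position. Taking $r=3$ and $k=1$, we obtain the bound for pivoting.

\begin{cor}\label{cor:barany}
For every even $D \geq 28$, there are $D+1$ triples in $\Q^D$, each summing to zero and of polynomial bit size, and a colorful simplex from which every run of B\'ar\'any's pivoting procedure takes at least $2^{D/4-12}$ steps.
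\end{cor}

There are only $3^{D+1}$ colorful simplices, so the worst-case number of steps on triples is $2^{\Theta(D)}$.

Since $N$ is arbitrary, the theorem does not depend on how exactly the distance is measured. For example, Roudneff~\cite{R01} proves Tverberg's theorem by minimizing the square of
\[
 R(\pi) = \min_{x\in\R^d}\Bigl(\sum_{j=1}^r \dist\bigl(x,\ch(\pi^{-1}(j))\bigr)^2\Bigr)^{1/2},
\]
where we set $R(\pi)=\infty$ if some part is empty.

\begin{cor}\label{cor:roudneff}
Theorem~\ref{thm:main} also holds with $R$ in place of $\gap$.
\end{cor}

\noindent
Section~\ref{sec:comparison} relates these bounds to earlier results on local search.

\section{A Point Set That Counts}\label{sec:construction}

Our counter iterates the tent map $x \mapsto 2|x|-1$, whose $m$th iterate has $2^m$ linear pieces on $[-1,1]$. Doubling of this kind is familiar from the Klee--Minty cube~\cite{KM72} and from lower bounds for neural networks~\cite{Tel16}. The difficulty here is that every point may join every part, and that Tverberg's theorem provides many solutions. We must make sure that none of them can be reached by a shortcut.

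\subsection{Basic Operations}

Residual and gap make sense for an arbitrary family of vectors $v_p \in \R^{d+1}$. We first construct such a family, and we turn it into a point set at the end. The next observation controls the cost of this conversion.

\begin{obs}\label{obs:scaling}
Let $\gap$ and $\gap'$ refer to the families $(v_p)$ and $(v'_p)$.
\begin{enumerate}
\item[(i)] Suppose $v'_p = s_p M v_p$, where all $s_p$ lie in $[s,s']$, with $s>0$, and all singular values of $M$ lie in $[t,t']$. Then $st\gap(\pi) \leq \gap'(\pi) \leq s't'\gap(\pi)$.
\item[(ii)] If $\|v'_p - v_p\| \leq \alpha$ for all $p$, then $|\gap'(\pi)-\gap(\pi)| \leq \alpha$.
\end{enumerate}
\end{obs}

\begin{proof}
For (i), let $\beta'$ have total weight one, and put $Z = \sum_p \beta'_p s_p \in [s,s']$ and $\beta_p = \beta'_p s_p/Z$. The map $\beta' \mapsto \beta$ is a bijection on the weight vectors of total weight one, and $c'_j = Z M c_j$. For (ii), use the tensor form of the residual and $\|u_j\| \leq 1$.
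\qed\end{proof}

Given a partition and weights, the \emph{mass} of a set $X$ of points is the vector $\mu(X) \in \R^r$ whose $j$th entry $\mu_j(X)$ is the total weight of the points of $X$ in part $j$. The \emph{spread} of a vector is its largest entry minus its smallest entry.

\subsection{The Construction}

Let $m \geq 2$ be the largest even integer with $2k(m+4)+1 \leq d$. Set
\[
 \delta = c_0\, 2^{-N-2m} n^{-4}, \qquad \tau = \delta^3, \qquad \eps = \tau^m, \qquad \rho = \eps\delta,
\]
where $c_0>0$ is a sufficiently small rational constant. The constants hidden in $O(\cdot)$ are absolute and do not depend on $c_0$. For vectors, $O(\cdot)$ applies to each entry.

There are $r$ \emph{anchors} $a_1,\dots,a_r$, and we write $A = \{a_4,\dots,a_r\}$. The remaining points form $d$ \emph{cells} of $r-1$ points each, for a total of $n$ points. A cell $g$ consists of one \emph{ballast} point and a set $S_g$ of $r-2$ \emph{signal} points. Each cell has a \emph{home} $h(g) \in \{1,2,3\}$ and an \emph{input} $f_g \in \R^r$, which is a fixed linear combination of masses. There are three kinds of cells.

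\begin{itemize}
\item The \emph{counter cells} form levels $L_1,\dots,L_m$ of $2k$ cells each. In every level, $k$ cells have sign $\sigma_g=1$, and $k$ cells have sign $\sigma_g=-1$. The cells in $L_i$ have home $h_i$, where $h_i=1$ for odd $i$ and $h_i=2$ for even $i$. Their inputs are
\begin{align*}
 f_g &= \sigma_g\,\tau\bigl(4\mu(S_o) - 2\mu(a_3)\bigr) && \text{for } g \in L_1,\\
 f_g &= \sigma_g\Bigl(\frac{2\tau}{k}\sum_{g'\in L_i}\mu(S_{g'}) - \tau^{i+1}\mu(a_3)\Bigr) && \text{for } g \in L_{i+1}.
\end{align*}
\item The \emph{root} $o$ is a single cell with home $3$ and input
\[
 f_o = \eps\Bigl(\delta^2\mu(a_1) + \sum_{i=1}^m (-1)^{i+1}\sum_{g\in L_i}\mu(S_g)\Bigr).
\]
\item All other cells are \emph{guards}. They form four groups $G_{h,\sigma}$, for $h \in \{1,2\}$ and $\sigma \in \{1,-1\}$, with at least $2k$ cells each. A guard in $G_{h,\sigma}$ has home $h$ and input
\[
 f_g = \tau\bigl(4\mu(S_o) - 2\mu(a_3) + \tfrac{\sigma}{2}\mu(a_3)\bigr).
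\]
\end{itemize}

Write $f_g = \sum_p \varphi_g(p)\mu(p)$, and note that $|\varphi_g(p)| \leq 4\tau$. The vector $v_p \in \R^{d+1}$ has a coordinate $0$ and one coordinate for each cell $g$:
\[
 v_p(0) = [\,p \text{ is an anchor}\,], \qquad
 v_p(g) = [\,p \in g\,] - [\,p \in A\cup\{a_{h(g)}\}\,] - \varphi_g(p).
\]
Here $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. Thus, coordinate $0$ of $c_1,\dots,c_r$ lists the anchor mass of each part, and coordinate $g$ of $c_1,\dots,c_r$ forms the vector
\begin{equation}\label{eq:y}
 y_g = \mu(g) - \mu(A) - \mu(a_{h(g)}) - f_g .
\end{equation}
If the residual is $\gamma$, then each of these $d+1$ vectors has spread at most $2\gamma$.

The intended behavior is as follows. Each part holds one anchor. By~\eqref{eq:y}, a cell must spend $r-2$ points on its home part and on the parts $4,\dots,r$, so it has one point to spare. For a cell with home $h \in \{1,2\}$, we call $3$ and $3-h$ its \emph{side parts}, and we define
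\[
 \Delta_h(y) = y_3 - y_{3-h} \qquad\text{for } y \in \R^r.
\]
The spare point goes to one side part or the other, according to the sign of $\Delta_h(f_g)$. In this way, a level computes an absolute value for the next level. The root keeps its spare point in part $3$, and the way it divides the mass there drives the counter. The guards prevent the root from releasing this point. The input of the root, in turn, penalizes any counter cell that exchanges the roles of ballast and signal.

We call a partition \emph{guarded} if, for $h = 1,2$, no guard in $G_{h,1}$ has a point in part $3-h$ and no guard in $G_{h,-1}$ has a point in part $3$.

\subsection{The Starting Partition}

Suppose that all anchors have weight one and that each cell has mass at most $2$ in every part. Then the formulas above give
\begin{equation}\label{eq:small}
 f_g = O(\tau) \qquad\text{for every cell } g.
\end{equation}

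\begin{lem}\label{lem:start}
There is a guarded partition $\pi_0$ with weights of residual at most $2\sqrt r\,\eps\delta^2$, such that each $a_j$ lies in part $j$ with weight one, and $\mu_3(S_o) = 1/2$. In particular, $\gap(\pi_0) \leq 2\eps\delta^2$.
\end{lem}

\begin{proof}
Place the anchors as stated. Put the ballast and one signal point of the root into part $3$, each with weight $1/2$. Put its other signal points into the parts $4,\dots,r$, each with weight one. Then $y_o = -f_o$.

Next, we treat the guards and then the levels $L_1,\dots,L_m$, in this order. When we reach a cell $g$ with home $h$, its input is already determined. We give it the mass
\[
 \mu(g) = \mu(A) + \mu(a_h) + f_g - \min\{f_{g,3},\, f_{g,3-h}\}\cdot\one .
\]
Inductively, \eqref{eq:small} applies, so this vector is $1+O(\tau)$ in the parts $h,4,\dots,r$. It is zero in one side part, and it is nonnegative and $O(\tau)$ in the other. We realize it by putting the ballast into part $h$ and the signal points into the parts $4,\dots,r$ and into that other side part. Now all entries of $y_g$ are equal. For a guard in $G_{h,\sigma}$ we have $\Delta_h(f_g) = \sigma\tau/2$, so $\pi_0$ is guarded.

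Only $y_o$ contributes to the residual. For a counter cell, $\mu_j(S_g)$ is $O(\tau)$ if $j \leq 3$, and it is $1+O(\tau)$ if $j \geq 4$. Since $m$ is even, the ones cancel in $f_o$. Hence, every entry of $f_o$ is at most $\eps(\delta^2+O(n\tau)) \leq 2\eps\delta^2$ in absolute value. This bounds the residual. The total weight is at least $r$, and dividing by it bounds the gap.
\qed\end{proof}

\section{An Exponential Lower Bound}\label{sec:bound}

We now show that a walk along which the gap stays below $\rho$ has to run through the counter.

\subsection{Partitions with a Small Gap}

Call $(\pi,\beta)$ a \emph{tight pair} if $\beta$ has total weight one and $\res(\pi,\beta) \leq \rho$. We \emph{normalize} $\beta$ by dividing all weights by the largest anchor weight and then raising every anchor weight to one. Let $T_g$ be the set of parts that contain a point of $A\cup\{a_{h(g)}\}$.

\begin{lem}\label{lem:cells}
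Let $(\pi,\beta)$ be a tight pair with residual $\gamma$. Then each part contains exactly one anchor. After normalization, for every cell $g$, the vector $y_g$ has spread $O(n\gamma)$, and
\[
 \mu_j(g) = [\,j \in T_g\,] + O(\tau) \qquad \text{for } j = 1,\dots,r.
\]
In particular, $g$ has a point in each of the $r-2$ parts in $T_g$, and exactly one further point.
\end{lem}

\begin{proof}
Before normalization, the entries of $f_g$ are at most $4\tau$ in absolute value. Let $u$ be the largest anchor mass of a part. A cell $g$ has only $r-1$ points, so it misses some part $l$, and $y_{g,l} \leq 4\tau$. Since $\gamma \leq \tau$, all entries of $y_g$ are at most $6\tau$. Hence, $\mu_j(g) \leq u+10\tau$ for all $j$. Summing up the weights gives $1 \leq n(u+10\tau)$, so $u \geq 1/(2n)$. Every part has anchor mass at least $u-2\gamma>0$. As there are $r$ anchors, each part contains exactly one.

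Normalization multiplies the weights by $1/u \leq 2n$, and it then changes each anchor weight by at most $4n\gamma$. Afterwards, $y_g$ has spread $O(n\gamma)$, and $\mu_j(g) \leq 1+20n\tau \leq 2$. By~\eqref{eq:y}, \eqref{eq:small} and $n\gamma \leq \tau$, there is a number $s$ with $\mu_j(g) = [\,j\in T_g\,] + s + O(\tau)$ for all $j$. A part outside $T_g$ shows that $s \geq -O(\tau)$, and the missed part $l$ shows that $s \leq O(\tau)$.
\qed\end{proof}

From now on, all masses refer to normalized weights. A tight pair $(\pi,\beta)$ is \emph{admissible} if $\pi$ differs from some guarded partition on at most $k$ points. Its \emph{position} is
\[
 x = 4\mu_3(S_o) - 2 .
\]

\begin{lem}\label{lem:admissible}
Let $(\pi,\beta)$ be an admissible pair with position $x$.
\begin{enumerate}
\item[(a)] The anchors $a_1,a_2,a_3$ lie in the parts $1,2,3$, respectively. The root has no point in the parts $1$ and $2$, and $|x|<1$.
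\item[(b)] We have $\res(\pi,\beta) \geq \eps\delta^3$.
\item[(c)] The ballast of every counter cell lies in its home part.
\item[(d)] If $|x| \leq 1/4$, then $\pi$ is guarded.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Each group $G_{h,\sigma}$ has more than $k$ cells, so it contains a guard on which $\pi$ agrees with a guarded partition. Thus, some guard with home $h$ misses part $3-h$, and another one misses part $3$. By Lemma~\ref{lem:cells}, the anchors in $A\cup\{a_h\}$ avoid both of these parts, so they fill the parts $h,4,\dots,r$. This holds for $h=1$ and for $h=2$, which determines the parts of $a_1$, $a_2$ and $a_3$.

Applying $\Delta_h$ to~\eqref{eq:y} for a guard $g \in G_{h,\sigma}$, we get
\begin{equation}\label{eq:guard}
 \Delta_h(\mu(g)) = \tau\bigl(4\Delta_h(\mu(S_o)) - 2 + \tfrac{\sigma}{2}\bigr) + O(n\rho).
\end{equation}
For the two guards above, the left-hand side is nonnegative if $\sigma=1$ and nonpositive if $\sigma=-1$. Hence, $|4\Delta_h(\mu(S_o)) - 2| \leq 1/2 + O(n\rho/\tau)$. We have $T_o = \{3,\dots,r\}$, so $\mu_{3-h}(S_o) = O(\tau)$. It follows that $1/4 < \mu_3(S_o) < 3/4$, that is, $|x|<1$. Since $\mu_3(o) = 1+O(\tau)$, part $3$ contains both a signal point and the ballast of the root. By Lemma~\ref{lem:cells}, no point of the root is left for the parts $1$ and $2$.

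(b) and (c) Let $\gamma$ be the residual. By (a) and~\eqref{eq:y},
\[
 y_{o,2} - y_{o,1} = f_{o,1} - f_{o,2}
 = \eps\Bigl(\delta^2 + \sum_g \bigl(\mu_{h(g)}(S_g) - \mu_{3-h(g)}(S_g)\bigr)\Bigr),
\]
where the sum runs over all counter cells. The left-hand side is $O(n\gamma)$, and each $\mu_{3-h(g)}(S_g)$ is $O(\tau)$. Therefore,
\[
 \delta^2 + \sum_g \mu_{h(g)}(S_g) \leq O(n\delta^3) + O(n\gamma/\eps).
\]
First, this gives $\gamma = \Omega(\eps\delta^2/n)$, which implies (b). Second, since $\gamma \leq \eps\delta$, it gives $\mu_{h(g)}(S_g) = O(n\delta) < 1/2$ for each counter cell $g$. The cell has mass $1+O(\tau)$ in its home part, so its ballast must be there.

(d) By (a), we have $4\Delta_h(\mu(S_o)) - 2 = x$. If $|x| \leq 1/4$, then \eqref{eq:guard} shows that $\Delta_h(\mu(g))$ is nonzero and has sign $\sigma$, for every $g \in G_{h,\sigma}$. So $g$ has a point in part $3$ if $\sigma=1$, and a point in part $3-h$ if $\sigma=-1$. By Lemma~\ref{lem:cells}, it misses the other side part.
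\qed\end{proof}

\subsection{Reading the Counter}

For an admissible pair with position $x$, define $\xi_1 = x$ and $\xi_{i+1} = 2|\xi_i|-1$. All these numbers lie in $[-1,1]$. The next lemma says that the partition records their signs.

\begin{lem}\label{lem:signs}
Consider an admissible pair and a cell $g \in L_i$. If $g$ misses part $3-h_i$, then $\sigma_g\xi_i \geq -2^{-m-1}$. If $g$ misses part $3$, then $\sigma_g\xi_i \leq 2^{-m-1}$.
\end{lem}

\begin{proof}
Define $X_1 = x$ and
\[
 X_{i+1} = \frac{2}{k\tau^i}\sum_{g\in L_i}\bigl(\mu_3(S_g) - \mu_{h_i}(S_g)\bigr) - 1 .
\]
Since $3-h_{i+1} = h_i$, Lemma~\ref{lem:admissible}(a) gives $\Delta_{h_i}(f_g) = \sigma_g\tau^i X_i$ for $g \in L_i$. The spread of $y_g$ is $O(n\rho) = O(n\delta\tau^m)$, which is at most $\eta\tau^m$ for $\eta = 2^{-2m-2}$. Applying $\Delta_{h_i}$ to~\eqref{eq:y} thus yields
\begin{equation}\label{eq:level}
 \bigl|\tau^{-i}\Delta_{h_i}(\mu(g)) - \sigma_g X_i\bigr| \leq \eta \qquad\text{for } g \in L_i .
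\end{equation}
Hence, $\sigma_g X_i \geq -\eta$ if $g$ misses part $3-h_i$, and $\sigma_g X_i \leq \eta$ if $g$ misses part $3$. It remains to compare $X_i$ with $\xi_i$.

A cell $g \in L_i$ meets at most one side part, and its ballast is at home. So $\mu_3(S_g)$ is the positive part of $\Delta_{h_i}(\mu(g))$. By~\eqref{eq:level}, the number $\tau^{-i}\mu_3(S_g)$ is within $\eta$ of $\max\{\sigma_g X_i,0\}$. Summing over $L_i$, we find
\begin{equation}\label{eq:tent}
 \bigl|X_{i+1} - (2|X_i| - 1 - W_i)\bigr| \leq 4\eta,
 \qquad\text{where } W_i = \frac{2}{k\tau^i}\sum_{g\in L_i}\mu_{h_i}(S_g) \geq 0 .
\end{equation}
If $W_i>0$, then some cell of $L_i$ has two points in its home part. This cell misses both side parts, so $|X_i| \leq \eta$.

Let $q$ be the first index with $W_q>0$, or let $q=m$ if there is none. For $i \leq q$, induction with~\eqref{eq:tent} gives $|X_i - \xi_i| \leq (2^{i+1}-4)\eta$. Since $2^{m+1}\eta = 2^{-m-1}$, this proves the lemma for these levels.

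Now suppose that $q<m$. Then $|X_q| \leq \eta$ and $|\xi_q| \leq 2^{q+1}\eta$. Thus,
\[
 X_{q+1} \leq -1+6\eta \qquad\text{and}\qquad \xi_{q+1} \leq -1+2^{q+2}\eta .
\]
As long as $|X_i|>\eta$, we have $W_i=0$. So induction with~\eqref{eq:tent} gives
\[
 X_i \geq 1-(10\cdot 2^{i-q-1}-4)\eta \qquad\text{and}\qquad \xi_i \geq 1-2^{i+1}\eta
 \qquad\text{for } q+2 \leq i \leq m .
\]
Consequently, for all $i>q$, the numbers $X_i$ and $\xi_i$ have the same sign, and $|X_i| \geq 1/2$. For such $i$, the bound $\sigma_g X_i \geq -\eta$ implies $\sigma_g\xi_i>0$, and the bound $\sigma_g X_i \leq \eta$ implies $\sigma_g\xi_i<0$.
\qed\end{proof}

A single step cannot change all cells of a level. It therefore moves the position only by an exponentially small amount.

\begin{lem}\label{lem:step}
Let $(\pi,\beta)$ and $(\pi',\beta')$ be admissible pairs with positions $x$ and $x'$. If $\pi$ and $\pi'$ differ on at most $k$ points, then $|x-x'| \leq 2^{2-m}$.
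\end{lem}

\begin{proof}
Put $\zeta = 2^{-m-1}$. Each level $L_i$ contains a cell on which $\pi$ and $\pi'$ agree, and this cell misses one of its side parts. By Lemma~\ref{lem:signs}, the numbers $\xi_i$ and $\xi'_i$ are both at least $-\zeta$ or both at most $\zeta$. In either case,
\[
 |\xi_{i+1}-\xi'_{i+1}| = 2\bigl||\xi_i|-|\xi'_i|\bigr| \geq 2|\xi_i-\xi'_i| - 4\zeta .
\]
Hence, $2 \geq |\xi_{m+1}-\xi'_{m+1}| \geq 2^m(|x-x'|-4\zeta)$, and the claim follows.
\qed\end{proof}

\begin{lem}\label{lem:walk}
Let $\pi_0,\pi_1,\dots,\pi_T$ be a $k$-walk from the partition of Lemma~\ref{lem:start}, with $T \leq 2^{m-4}$ and $\gap(\pi_t) \leq \rho$ for all $t$. Then $\gap(\pi_t) \geq \eps\delta^3$ for all $t$.
\end{lem}

\begin{proof}
Let $\beta_0$ be the weights from Lemma~\ref{lem:start}, scaled to total weight one. For $t \geq 1$, let $\beta_t$ attain the gap of $\pi_t$. We claim that each $\pi_t$ is guarded and that the position $x_t$ of $(\pi_t,\beta_t)$ satisfies $|x_t| \leq t\,2^{2-m}$.

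This is true for $t=0$. If it holds for $t-1$, then $(\pi_t,\beta_t)$ is admissible. Lemma~\ref{lem:step} gives $|x_t| \leq t\,2^{2-m} \leq 1/4$, and Lemma~\ref{lem:admissible}(d) shows that $\pi_t$ is guarded.

Thus, every $\pi_t$ forms an admissible pair with the weights that attain its gap, and Lemma~\ref{lem:admissible}(b) completes the proof.
\qed\end{proof}

\subsection{From Vectors to Points}

We can now prove the main result.

\medskip\noindent\textbf{Theorem~\ref{thm:main} (restated).}
\emph{For $r \geq 3$, $k \geq 1$, $d>12k$ and $N \geq 1$, there is a set of $n=(r-1)(d+1)+1$ points in $\Q^d$, with coordinates of $O(d(d+N+\log r))$ bits, and a partition $\pi_0$, such that every $k$-walk from $\pi_0$ to a Tverberg partition has at least $2^{d/(2k)-11}$ steps or reaches a gap of at least $2^N\gap(\pi_0)$.}

\begin{proof}
Let $\ell(v) = n^2 v(0) + \sum_g v(g)$. We have $\ell(v_p) = 1+O(d\tau)$ for the points in cells, and $n^2/2 \leq \ell(v_p) \leq 2n^2$ for the anchors. Represent $p$ by the point $(v_p(g))_g/\ell(v_p) \in \Q^d$. The points of cell $g$ then lie within distance $1/n$ of the unit vector $e_g$, and the anchors lie within distance $1/n$ of the origin.

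Appending a one to the point for $p$ gives $Mv_p/\ell(v_p)$, where $M$ is the linear map $v \mapsto ((v(g))_g,\ell(v))$. The singular values of $M$ lie in $[1/2,\,2n^2]$. Finally, we move each point by at most $\eps\delta^5$. For instance, adding suitable multiples of $\eps\delta^6$ to the first coordinate makes all points distinct. Call the resulting set $P$. Its coordinates have $O(m\log(1/\delta))$ bits, as required.

Write $\gap_P$ for the gap of $P$, and $\gap$ for that of the vectors $v_p$. By Observation~\ref{obs:scaling},
\[
 \frac{\gap(\pi)}{4n^2} - \eps\delta^5 \;\leq\; \gap_P(\pi) \;\leq\; 4n^2\gap(\pi) + \eps\delta^5 .
\]
With Lemma~\ref{lem:start}, this gives $\gap_P(\pi_0) \leq 9n^2\eps\delta^2$. With Lemma~\ref{lem:walk} for $T=0$, it gives $\gap_P(\pi_0)>0$.

Consider a $k$-walk $\pi_0,\dots,\pi_T$ with $\gap_P(\pi_t) < 2^N\gap_P(\pi_0)$ for all $t$. Then
\[
 \gap(\pi_t) \leq 40\cdot 2^N n^4\eps\delta^2 \leq \rho .
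\]
If $T \leq 2^{m-4}$, Lemma~\ref{lem:walk} shows that $\gap_P(\pi_T) \geq \eps\delta^3/(4n^2) - \eps\delta^5 > 0$, so $\pi_T$ is not a Tverberg partition. Since $m > (d-1)/(2k) - 6$, the theorem follows.
\qed\end{proof}

\noindent
The two corollaries need only a change in the way distance is measured.

\begin{proof}[of Corollary~\ref{cor:barany}]
Apply Theorem~\ref{thm:main} with $r=3$, $k=N=1$ and $d=D/2-1$. Form Sarkaria's color classes, using the vectors $(1,0)$, $(0,1)$ and $(-1,-1)$ in place of $u_1$, $u_2$ and $u_3$. This gives $D+1$ rational triples in $\R^D$. The substitution is a linear map with condition number $\sqrt3$. A run of the procedure from $\pi_0$ is therefore a $1$-walk on which the gap never exceeds $\sqrt3\gap(\pi_0)$. It has at least $2^{d/2-11} \geq 2^{D/4-12}$ steps.
\qed\end{proof}

\begin{proof}[of Corollary~\ref{cor:roudneff}]
It suffices to show that $r\gap(\pi) \leq R(\pi) \leq 3r\gap(\pi)$ for all partitions of $P$ into nonempty parts. Then we can apply Theorem~\ref{thm:main} with $N+2$ in place of $N$.

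Given $x \in \R^d$, let $q_j$ be its nearest point in the convex hull of part $j$. Choose weights with $c_j = (q_j,1)/r$. Their residual is at most $\frac1r(\sum_j\|q_j-x\|^2)^{1/2}$, which proves the first inequality.

Conversely, given weights of total weight one, write $c_j = w_j(q_j,1)$ with $q_j$ in the convex hull of part $j$, and write $\bar c = (x,1)/r$. Then
\[
 q_j - x = r(w_jq_j - x/r) - r(w_j - 1/r)\,q_j .
\]
Since $\|q_j\| \leq 2$, we get $\|q_j-x\| \leq 3r\|c_j-\bar c\|$, which proves the second inequality.
\qed\end{proof}

\section{Comparison to Earlier Bounds}\label{sec:comparison}

We know of no earlier superpolynomial lower bound for B\'ar\'any's procedure on instances that satisfy the hypothesis of the colorful Carath\'eodory theorem. Two related results come closest. Mulzer and Stein~\cite{MS18} prove that finding a locally nearest colorful polytope is PLS-complete. They drop the hypothesis on the color classes, so their local optima need not contain the origin. De Loera, Haddock and Rademacher~\cite{DHR20} show that Wolfe's nearest-point method is exponential under a particular insertion rule. Their problem has no colors.

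\begin{center}
\begin{tabular}{| l | l | l |} \hline
\textbf{Source} & \textbf{Setting} & \textbf{Result} \\ \hline
B\'ar\'any--Onn~\cite{BO97} & pivoting, round color classes & polynomial \\ \hline
Mulzer--Stein~\cite{MS18} & local search, arbitrary color classes & PLS-complete \\ \hline
De Loera et al.~\cite{DHR20} & Wolfe's method, one rule & exponential \\ \hline
Hajiaghayi~\cite{H26} & random walk, all instances & expected polynomial \\ \hline
Corollary~\ref{cor:barany} & pivoting on triples, every rule & $2^{\Theta(D)}$ steps \\ \hline
Theorem~\ref{thm:main} & $k$-walks with bounded gap, any $r\geq3$ & $2^{\Omega(d/k)}$ steps \\ \hline
\end{tabular}
\end{center}

Our bound holds for every walk, so it covers randomized rules and rules with unlimited computing power. It is superpolynomial as long as $k = o(d/\log d)$. It also tolerates preprocessing: by Observation~\ref{obs:scaling}, a linear map and a rescaling of the individual vectors with total distortion below $2^N$ cannot open a short descending route. This does not conflict with Hajiaghayi's algorithm, which samples its own starting simplex and does not follow a distance function.

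\section{Conclusion and Outlook}

We have shown that the distance functions in the classic proofs of Tverberg's theorem and of the colorful Carath\'eodory theorem do not guide local search to a solution in polynomial time. This remains so if many points may move at once and if the distance may increase by a large factor.

The main problem in the area stays open: can an optimal Tverberg partition be found by a \emph{deterministic} polynomial-time algorithm? Our result leaves a local search two ways out. It may choose its start with care, or it may use a distance that is tailored to the fine structure of the input and perhaps changes during the run. It would be interesting to know whether one point set can defeat every fixed norm.

Finally, our instances have exactly as many points as Tverberg's theorem requires, and the proof uses that each cell has just one point to spare. We do not know whether a similar barrier exists when a constant fraction of additional points is available.

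\end{document}
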